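\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\gen}[1]{\C\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}
\title{\bf Combescure transformations and all factorizations of generalized integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All rational differential substitutions are classified for the $N$-component KP hierarchy extended by finitely many wave functions. Neither the order of the substitution nor the form of the resulting system is restricted. It is shown that every such substitution is a Combescure factorization followed by passing to the invariants of a group of gauge and M\"obius-type transformations. In particular, the only nontrivial factors of the Schwarzian KP hierarchy are its M\"obius quotients and explicit families of mKP and KP hierarchies. The KP hierarchy has no factors: its generic solution can be recovered rationally from the derivatives of any nonconstant rational differential function of it. The Darboux, Davey--Stewartson and Ishimori hierarchies are also treated.
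\end{abstract}

\section{Introduction}
The Sato Grassmannian \cite{Sato,SW} and the Cauchy--Baker--Akhiezer (CBA) function describe the KP hierarchy and its modifications in a uniform way. Bogdanov and Konopelchenko \cite{BK} built generalized hierarchies from the CBA function and found that Combescure transformations act on them as symmetries. In the scalar case the generalized hierarchy is that of the singularity manifold, or Schwarzian KP, equation \cite{Weiss}. They showed that invariants of two Combescure subgroups solve the mKP and dual mKP equations, and that an invariant of the whole group solves the KP equation.

This picture was extended to multicomponent hierarchies in \cite{BK1}. The M\"obius symmetry of the Schwarzian KP hierarchy, which produces further KP solutions, was studied in \cite{BK2}. Recently Prokofev and Zabrodin \cite{PZ} described the same hierarchy by a pencil of $\tau$-functions and related it to a square of Darboux transformations.

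These works construct particular substitutions, and leave open whether others exist. In $1+1$ dimensions, substitutions were studied as factorizations by Svinolupov and Sokolov \cite{SS}. Wilson \cite{Wilson} explained the chain from Schwarzian KdV to KdV by Galois theory with the group $PSL_2$. Galois theory, however, describes only the systems lying \emph{above} a given base. To our knowledge, it has not been known even whether there is anything \emph{below} the KP hierarchy.

In the present paper we find all rational factorizations of the generalized hierarchy, for any number of components and of wave functions. No base is assumed. The result (Theorem~\ref{main}) is a one-to-one correspondence between factorizations and triples consisting of two nested subspaces of a finite-dimensional space and a closed group. The main step is a rigidity property. Two generic solutions on which a function takes the same value differ only by a Combescure transformation and a constant linear transformation.

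The general theorem is stated in Section~2 and proved in Sections~3--5. We then obtain complete lists for the Darboux--Zakharov--Manakov (DZM) system, the KP--mKP hierarchy, and the Davey--Stewartson (DS) and Ishimori hierarchies.

\section{Generalized hierarchy and its generic solution}
Fix $N\ge1$ and a finite-dimensional complex vector space $V$. For a field $F\supset\C$ put $H=F((\lambda))^N$. We extend scalars in $V$ without mention. The spaces $H\oplus V^*$ and $H\oplus V$ are paired by
\[
\langle\wt w,w\rangle=\sum_{\alpha=1}^N\Res\,\wt w^\alpha w^\alpha+\langle\wt w_V,w_V\rangle .
\]
Let $e_k$ run over the monomials $\lambda^n$ in each component and over a basis of $V$, and let $e^k$ be the dual vectors. A \emph{chart} is a splitting of the indices into rows $i$ and columns $j$ such that the monomials with $n\gg0$ are rows and those with $n\ll0$ are columns.

Take independent variables $\chi_{ij}$ and put $R=\C(\chi_{ij})$. Let $W$ and $\wt W$ be the $R$-spans of
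\begin{equation}\label{basis}
w_j=e_j+\sum_i\chi_{ij}e_i,\qquad \wt w_i=e^i-\sum_j\chi_{ij}e^j .
\end{equation}
Each of these spaces is the annihilator of the other. Thus $W$ is the generic point of a component of the Sato Grassmannian, and $R$ is its field of rational functions.

Exchanging finitely many rows with equally many columns, or changing the basis of $V$, is a birational change of the $\chi_{ij}$. Multiplying the first component of $H$ by a power of $\lambda$ identifies different components of the Grassmannian, and commutes with all constructions below. So we may always use a \emph{standard} chart. Its rows $(\alpha p)$ and columns $(\alpha q)$, $p,q\ge0$, are the monomials $\lambda^p$ and $\lambda^{-q-1}$ in component $\alpha$. The basis of $V$, and its splitting into further rows and columns, are at our disposal. We write $\chi^{\alpha\gamma}_{pq}=\chi_{(\alpha p),(\gamma q)}$ and $\chi_{pq}=\chi^{11}_{pq}$.

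Let $P_\alpha$ be the projection to component $\alpha$. The flows are the derivations $\partial_{\alpha n}$ of $R$, $n\ge1$, for which $\nabla_{\alpha n}=\partial_{\alpha n}+\lambda^{-n}P_\alpha$ preserves $W$. Then $\wt\nabla_{\alpha n}=\partial_{\alpha n}-\lambda^{-n}P_\alpha$ preserves $\wt W$, and
\begin{equation}\label{flow}
\partial_{\alpha n}\chi_{ij}=-\Res\lambda^{-n}\wt w_i^\alpha w_j^\alpha
=\chi_{i,j+n}-\chi_{i+n,j}+\sum_{s+t=n-1}\chi_{i,(\alpha s)}\chi_{(\alpha t),j}.
\end{equation}
A term with a shifted index is present only if that index belongs to component $\alpha$. The flows commute, since a commutator of two of them maps $w_j$ to an element of $W$ with no column entries.

For $V=0$, system (\ref{flow}) is the Riccati form of the $N$-component KP hierarchy (see e.g.\ \cite{FMP,Tak}). The CBA function of \cite{BK} is
\[
\chi(\lambda,\mu)=\frac1{\lambda-\mu}+\sum_{p,q\ge0}\chi_{pq}\lambda^p\mu^q .
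\]
A row from $V$ encodes a wave function $f$, a column from $V$ encodes a dual wave function $\wt f$, and the entry where they cross is the function $\Phi$ of \cite{BK}. The initial data for (\ref{flow}) are arbitrary. Hence a differential relation holds for the general solution exactly when it holds in $R$.

A rational differential substitution is a collection of elements $h_1,h_2,\dots$ of $R$. Together with their derivatives they generate a field $\gen{h_1,h_2,\dots}$. Two substitutions are invertibly related exactly when they generate the same field. So a \emph{factorization} of the hierarchy is a \emph{differential subfield} $E$ with $\C\subset E\subset R$, that is, a subfield stable under all $\partial_{\alpha n}$. There are two evident sources of such fields.

First, let $V_1\subset V_2\subset V$ be complex subspaces. Choose a chart in which a basis of $V_1$ consists of rows and a basis of a complement to $V_2$ consists of columns. Deleting these rows and columns replaces $W$ by the image of $W\cap(H\oplus V_2)$ in $H\oplus V_2/V_1$. This is the generic solution for the space $V_2/V_1$, and we denote its field by $R_{V_1,V_2}\subset R$. A Combescure transformation changes wave functions and keeps the CBA function. So $R_{V_1,V_2}$ is the field of invariants of the Combescure transformations that change the deleted wave functions.

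Second, the group
\[
\G(V)=(\C[[\lambda]]^\times)^N\times GL(V)
\]
acts on $H\oplus V$ and commutes with the $\nabla_{\alpha n}$. It therefore acts on $R$ by differential automorphisms $h(W)\mapsto h((g,A)W)$. We call the first factor the gauge group. If all of $V$ is placed among the rows, the action on the $\chi_{ij}$ is affine. Scalar operators on $H\oplus V$ act trivially. A subgroup is \emph{closed} if it is defined by polynomial equations in the coefficients of $g$ and $A$.

These two constructions exhaust all possibilities.

\begin{theorem}\label{main}
The formula
\[
E=(R_{V_1,V_2})^G
\]
gives a bijection between the differential subfields $E\ne\C$ of $R$ and the triples $(V_1,V_2,G)$, where $V_1\subset V_2\subset V$ and $G$ is a closed subgroup of $\G(V_2/V_1)$ containing the scalars.
\end{theorem}

\section{Linearized hierarchy}
We begin with the relations among the series (\ref{basis}). Let $k\supset\C$ be a field over which the $\chi_{ij}$ remain algebraically independent, and fix $\alpha$. Consider a polynomial relation among the $w_j^\alpha$, $\wt w_i^\alpha$ over the field generated by $k(\chi)$ and $k((\lambda))$. It involves finitely many of these series, and its coefficients involve finitely many $\chi$'s. For large $n$ apply
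\begin{equation}\label{high}
\partial/\partial\chi_{(\alpha n),j},\qquad \partial/\partial\chi_{i,(\alpha n)}
\end{equation}
termwise. The first sends $w_j^\alpha$ to $\lambda^n$, the second sends $\wt w_i^\alpha$ to $-\lambda^n$, and both kill everything else in the relation. So every partial derivative of a relation is again a relation, and there is no nonzero relation of least degree.

The same argument works for the series $w_j^\alpha(a)$, $\wt w_i^\alpha(b)$ in two different variables, with coefficients in $k(\chi)(a,b)$. Over a larger field $L$, a linear relation can be expanded in a basis of $L$ over $k(\chi)$. We have obtained the following.

\begin{lemma}\label{indep}
The series $w_j^\alpha$, $\wt w_i^\alpha$ are algebraically independent over the field generated by $k(\chi)$ and $k((\lambda))$. The series $w_j^\alpha(a)$, $\wt w_i^\alpha(b)$ are algebraically independent over $k(\chi)(a,b)$. For any field $L\supset k(\chi)$, the $w_j^\alpha$ are linearly independent over the ring generated by $L$ and $k((\lambda))$, and so are the $\wt w_i^\alpha$.
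\end{lemma}

Next we describe differentials. The map $w\otimes\wt w\mapsto\langle\wt w,dw\rangle$ is $R$-bilinear and sends $w_j\otimes\wt w_i$ to $d\chi_{ij}$. It identifies $W\otimes_R\wt W$ with the space of differentials of $R$, independently of the chart. The Leibniz rule gives
\begin{equation}\label{lie}
d(\partial_{\alpha n}h)=(\nabla_{\alpha n}\otimes1+1\otimes\wt\nabla_{\alpha n})\,dh .
\end{equation}
For $\omega=\sum c_{ij}w_j\otimes\wt w_i$ put $[\omega]^\alpha(a,b)=\sum c_{ij}w_j^\alpha(a)\wt w_i^\alpha(b)$. Then (\ref{flow}) reads
\begin{equation}\label{res}
\partial_{\alpha n}h=-\Res\lambda^{-n}[dh]^\alpha(\lambda,\lambda).
\end{equation}
If $h$ is killed by all the flows, then $[dh]^\alpha(\lambda,\lambda)$ is a Laurent polynomial, and $dh=0$ by Lemma~\ref{indep}. So the field of constants of $R$ is $\C$.

Now let $M\ne0$ be an $R$-subspace of $W$ stable under all $\nabla_{\alpha n}$. Let $\ell$ be a linear form on $W$ that vanishes on $M$. We represent it by the vector $\sum_j\ell(w_j)e^j$ of $H\oplus V^*$. For $w=\sum x_jw_j\in M$ put $B_w=\sum_j\ell(w_j)\,dx_j$. We have
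\[
0=\ell(\nabla_{\alpha n}w)=\sum_j\ell(w_j)\,\partial_{\alpha n}x_j+\Res\lambda^{-n}\ell^\alpha w^\alpha
\]
for all $n\ge1$. By (\ref{res}) this means that
\begin{equation}\label{ell}
\ell^\alpha w^\alpha=[B_w]^\alpha(\lambda,\lambda)+p_w^\alpha,\qquad p_w^\alpha\in R[\lambda^{-1}].
\end{equation}
Take $w\ne0$ in $M$ and $z=\nabla_{11}w\in M$. They are linearly independent, because $w^1\ne0$ and $z^1$ has lower valuation than $w^1$. Eliminating $\ell^\alpha$ from (\ref{ell}) gives
\[
z^\alpha\bigl([B_w]^\alpha+p_w^\alpha\bigr)=w^\alpha\bigl([B_z]^\alpha+p_z^\alpha\bigr).
\]
By Lemma~\ref{indep} this is an identity of polynomials in the $w_j^\alpha$, $\wt w_i^\alpha$ over $R(\lambda)$. Its linear part gives $p_w^\alpha=p_z^\alpha=0$. Its cubic part shows that the linear form $w$ divides $B_w$, so $B_w=w\otimes\wt w$ for some $\wt w\in\wt W$. Then $\ell^\alpha=\wt w^\alpha$ for every $\alpha$, and $\ell$ vanishes on $W\cap H$.

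Since $\ell$ was arbitrary, $M\supset W\cap H$. The quotient $W/(W\cap H)$ is $R\otimes V$, as one sees by placing $V$ among the columns, and $\nabla_{\alpha n}$ acts on it as $\partial_{\alpha n}$. The reduced echelon basis of a stable subspace of $R\otimes V$ has constant entries. The space $\wt W$ is a generic solution with reversed flows, so the same reasoning applies to it. Thus we have:

\begin{lemma}\label{simple}
Every nonzero stable subspace of $W$ has the form $W\cap(H\oplus V_2)$, and every nonzero stable subspace of $\wt W$ has the form $\wt W\cap(H\oplus V_1^\perp)$, where $V_1,V_2$ are complex subspaces of $V$.
\end{lemma}

For $h\in R$ let $S_h\subset W$ and $\wt S_h\subset\wt W$ be the smallest subspaces with $dh\in S_h\otimes\wt S_h$. For a differential subfield $E\ne\C$ put
\[
W_E=\sum_{h\in E}S_h,\qquad \wt W_E=\sum_{h\in E}\wt S_h .
\]
These spaces are nonzero, and they are stable by (\ref{lie}). We call $E$ \emph{essential} if $W_E=W$ and $\wt W_E=\wt W$.

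Suppose that $W_E=W\cap(H\oplus V_2)$ with $V_2\ne V$. Place a complement to $V_2$ among the columns. Then $W_E$ is spanned by the remaining $w_j$. So the elements of $E$ do not depend on those columns, and $E\subset R_{0,V_2}$. In the same way $\wt W_E\ne\wt W$ implies $E\subset R_{V_1,V}$ with $V_1\neq0$. Induction on $\dim V$ gives:

\begin{lemma}\label{ess}
Every differential subfield $E\ne\C$ is an essential subfield of some $R_{V_1,V_2}$.
\end{lemma}

\section{Solutions with a common invariant}
Let $E\subset R$ be essential. Let $L\supset R$ be a differential field with constants $k$, and let $\sigma:R\to L$ be a differential homomorphism that is the identity on $E$. We denote images under $\sigma$ by primes. So $W$ and $W'$ are two generic solutions on which the functions from $E$ agree. We shall show that they differ by an element of $\G(V)$ with coefficients in $k$.

Enlarging $E$, we may assume that $E=\{h:h'=h\}$. A differential field and the constants of an extension are linearly disjoint over the constants of the smaller field \cite{Kolchin}. Hence the $\chi_{ij}$ are algebraically independent over $k$, and Lemma~\ref{indep} applies. The symbols $w_j(a)$, $\wt w_i(b)$, $[dh]$ will refer to the first component.

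\paragraph{The CBA function is transcendental.}
We work in the field $L(b/a)((a))$, where derivations of $L$ act on coefficients. Its field of constants is $\mathcal K=k(b/a)((a))$. Let $\LL$ be the differential subfield generated by $\mathcal K$, $L((a))$ and $L((b))$, and put
\[
Y=\chi(a,b),\qquad Y'=\chi'(a,b).
\]
We use a parameter count of the kind familiar from Hilbert's problem on superpositions.

Suppose that $Q(Y)=0$ and $Q_Y(Y)\ne0$, where the coefficients of the polynomial $Q$ are polynomials over $\mathcal K$ in finitely many series from $L((a))$ and $L((b))$. Let $L_n$ be generated over $k$ by the coefficients of order less than $n$ of these series. Its transcendence degree over $k$ is $O(n)$.

Any derivation $\delta$ of $L$ over $L_n$ sends the coefficients of $Q$ to $O(a^{n-c_1})$. Hence $\delta Y=O(a^{n-c_2})$, where $c_1,c_2$ do not depend on $n$ or $\delta$. This says that $\delta\chi_{pq}=0$ for $p+q<n-c_2$. In characteristic zero these $\chi_{pq}$ must then be algebraic over $L_n$. But there are about $n^2/2$ of them, and they are independent over $k$. So \emph{$Y$ is transcendental over $\LL$.}

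\paragraph{A finite shift of the times.}
Consider the ring homomorphism
\[
T=\exp\sum_{n\ge1}\frac{b^n-a^n}{n}\,\partial_{1n}:\ R\to R[[a,b]].
\]
Let $\Gamma$ multiply the first component by $(\lambda-b)/(\lambda-a)\in\C(a,b)[[\lambda]]$. Let $\widehat W$ be the subspace with coordinates
\[
\widehat\chi_{ij}=\chi_{ij}+\wt w_i(b)\,w_j(a)/Y .
\]
Then
\begin{equation}\label{miwa}
TW=\Gamma\widehat W .
\end{equation}
This is the determinant formula of \cite{B,BK}. We check it in the present setting.

The vector $z=\exp\bigl(\sum_n\frac{b^n-a^n}n\nabla_{1n}\bigr)w_j$ lies in $W[[a,b]]$. It is obtained from $Tw_j$ by multiplying the first component by $(\lambda-a)/(\lambda-b)$, expanded in $b/\lambda$. The vector $K=\sum_qb^qw_{(1q)}$ lies in $W[[b]]$ and has first component $\chi(\lambda,b)$. With $c=(b-a)(Tw_j)(b)$, the difference $z-cK$ has no pole at $\lambda=b$. It therefore has finitely many nonzero column entries, and
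\[
z=w+cK,
\]
where $w$ is a finite combination of the vectors (\ref{basis}) over $R[[a,b]][b^{-1}]$.

Multiply the first component of this equality by $\lambda-b$. We may then set $\lambda=a$, which gives $w(a)+cY=0$. We may also divide by $\lambda-b$ again, now expanding in $\lambda/b$. This turns $z$ into $\Gamma^{-1}Tw_j$ and $K$ into $-\sum_i\wt w_i(b)e_i$. Hence $\Gamma^{-1}Tw_j\in\widehat W$. Both sides of (\ref{miwa}) are complements to the space of vectors with no column entries, so they are equal.

\paragraph{A linear relation between the two CBA functions.}
Put $h^\Gamma(W)=h(\Gamma W)$. The map $h\mapsto h^\Gamma$ is an automorphism of $R(a,b)$ over $\C(a,b)$, and its inverse is obtained by interchanging $a$ and $b$. For $h\in E$ we have $Th\in E[[a,b]]$, so $Th$ is fixed by $\sigma$. By (\ref{miwa}),
\begin{equation}\label{key}
h^\Gamma\Bigl(\chi_{ij}+\frac{\wt w_i(b)w_j(a)}{Y}\Bigr)
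=h^\Gamma\Bigl(\chi'_{ij}+\frac{\wt w'_i(b)w'_j(a)}{Y'}\Bigr).
\end{equation}
The left side is a rational function of $Y$ over $\LL$. At $Y=\infty$ it equals $h^\Gamma+[dh^\Gamma]/Y+O(Y^{-2})$. For $h\notin\C$ we have $[dh^\Gamma]\ne0$ by Lemma~\ref{indep}. The right side lies in $\LL(Y')$. So $Y'$ is transcendental over $\LL$ and algebraic over $\LL(Y)$.

For each $\partial=\partial_{\alpha n}$, equation (\ref{flow}) gives
\[
\partial Y=pY+q,\qquad \partial Y'=pY'+q',\qquad p=\delta_{\alpha1}(b^{-n}-a^{-n}),\quad q,q'\in\LL .
\]
We now argue as in the Ostrowski--Kolchin theorem on dependent primitives \cite{Ostrowski,Kolchin}. Let $D$ be the derivation of $\LL(Y,Y')$ over $\LL$ with $DY=1$, and put $\Theta=DY'$. The commutator $[D,\partial]$ kills $\LL$ and sends $Y$ to $p$, so it equals $pD$. Applying this to $Y'$ gives $\partial\Theta=0$ for every flow. Hence $\Theta\in\mathcal K\subset\LL$ and $D(Y'-\Theta Y)=0$. Therefore
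\[
Y'=\Theta Y+Z,\qquad \Theta\in\mathcal K^\times,\quad Z\text{ algebraic over }\LL .
\]

Now (\ref{key}) is an identity in the variable $Y$ over $\LL(Z)$. At $Y=\infty$ it says that $h^\Gamma$ is fixed by $\sigma$. Writing $h^\Gamma$ as a reduced fraction in $a,b$ with one coefficient equal to $1$, we see that $h^\Gamma\in E(a,b)$. Thus $h\mapsto h^\Gamma$ maps $E(a,b)$ into itself. So does its inverse, by symmetry in $a$ and $b$.

Both sides of (\ref{key}) are field homomorphisms over $\C(a,b)$ in the argument $h^\Gamma$. They therefore agree on all of $E(a,b)$, and (\ref{key}) holds with $h$ in place of $h^\Gamma$. The coefficient of $1/Y$ gives
\begin{equation}\label{theta}
[dh]'(a,b)=\Theta\,[dh](a,b)\qquad\text{for all }h\in E .
\end{equation}

\paragraph{Separation of variables.}
The \emph{rank} of an element of $L((a))\otimes_LL((b))$ is the least number of products of which it is the sum. Fix $h\in E\setminus\C$ and write $dh=\sum_{m=1}^\rho s_m\otimes\wt s_m$ with $\rho$ minimal. By Lemma~\ref{indep}, both $[dh]$ and $[dh]'$ have rank $\rho$.

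Choose $i,j$ with $c_{ij}=\partial h/\partial\chi_{ij}\neq0$. Extend the two derivations (\ref{high}), with $\alpha=1$ and $n$ large, to derivations of $L$ over $k$, and apply both to (\ref{theta}). The left side stays of finite rank, while the right side becomes $-c_{ij}a^nb^n\Theta$. So $\Theta$ has finite rank. Its coefficients lie in $k$, and hence
\[
\Theta=\sum_{t=1}^r\xi_t(a)\eta_t(b)
\]
with linearly independent $\xi_t\in k((a))$ and linearly independent $\eta_t\in k((b))$.

By Lemma~\ref{indep}, the $r\rho$ products $\xi_t(a)s_m(a)$ are linearly independent over $L$, and so are the products $\eta_t(b)\wt s_m(b)$. The right side of (\ref{theta}) thus has rank $r\rho$. It follows that $r=1$, that is, $\Theta=\xi(a)\eta(b)$.

From now on we extend scalars in $W$, $W'$, $S_h$, $S'_h$ and their duals to $L$. For every $h\in E$, equation (\ref{theta}) shows that multiplication by $\xi$ maps the first components of $S_h$ onto those of $S'_h$. Since $E$ is essential, it maps the first components of $W$ onto those of $W'$. A vector of $W$ or $W'$ is determined by its first component (Lemma~\ref{indep}). So we obtain an isomorphism
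\[
\theta:W\to W',\qquad(\theta w)^1=\xi w^1,\qquad\theta S_h=S'_h .
\]
It commutes with all $\nabla_{\alpha n}$ because $\xi$ is constant. In the same way $\eta$ gives an isomorphism $\wt\theta:\wt W\to\wt W'$.

\paragraph{The other components.}
Fix $\alpha$ and $w,z\in W$. For a polynomial $p=\sum_{m\ge1}p_m\lambda^{-m}$ put $\nabla_p=\sum p_m\nabla_{\alpha m}$. Let $p^{(n)}$ and $q^{(n)}$ be the polar parts of $\lambda^{-n}z^\alpha$ and $\lambda^{-n}w^\alpha$. The vectors
\[
\nabla_{p^{(n)}}w-\nabla_{q^{(n)}}z\in W
\]
have poles of order bounded independently of $n$, so they span a finite-dimensional space. Their images under $\theta$ then also have bounded poles. Up to terms with bounded poles, component $\alpha$ of the image is
\[
\lambda^{-n}\bigl(z^\alpha(\theta w)^\alpha-w^\alpha(\theta z)^\alpha\bigr).
\]
Hence the bracket vanishes, and $(\theta w)^\alpha=g_\alpha w^\alpha$ for a single nonzero series $g_\alpha$.

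This series lies in $k((\lambda))$, since $\theta$ commutes with the $\nabla$'s. For $h\in E\setminus\C$, the least valuation of component $\alpha$ is the same on $S_h$ and on $S_h'=\theta S_h$. So $g_\alpha\in k[[\lambda]]^\times$. Likewise $\wt\theta$ multiplies the components by units $\wt g_\alpha$.

It remains to treat $V$. Let $W_+$ be the projection of $W$ to $H$, and let $W_-=W\cap H$. The latter is the annihilator in $H$ of the projection of $\wt W$. We have shown that
\[
W'_+=gW_+,\qquad W'_-=\wt g^{-1}W_- .
\]
Thus $(g\wt g)^{-1}$ maps a nonzero vector $\sum x_jw_j\in W_-$ to the projection of some vector $\sum y_jw_j$. By Lemma~\ref{indep}, $x_j=g_\alpha\wt g_\alpha y_j$ for all $j$ and $\alpha$. So $g\wt g$ is a scalar, and $W'_-=gW_-=\theta W_-$.

Consequently $\theta$ induces an automorphism $A$ of $L\otimes V=W/W_-=W'/W'_-$. It commutes with all $\partial_{\alpha n}$, so its entries lie in $k$. We have proved the rigidity property.

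\begin{lemma}\label{rigid}
If $E$ is essential, then $W'=(g,A)W$ for some $g\in(k[[\lambda]]^\times)^N$ and $A\in GL(k\otimes V)$.
\end{lemma}

\section{Factorizations of the generalized hierarchy}
We now prove Theorem~\ref{main}. By Lemma~\ref{ess} we may assume that $E$ is essential. Let $G\subset\G(V)$ be the subgroup fixing every element of $E$. It is closed and contains the scalars.

Take $z\in R\setminus E$. In characteristic zero the differential ring $R\otimes_ER$ is reduced, and its minimal prime ideals are differential \cite{Kolchin}. One of them does not contain $z\otimes1-1\otimes z$. The fraction field $L$ of the quotient receives two copies of $R$. This gives a homomorphism $\sigma$ as in Section~4 with $\sigma z\ne z$.

By Lemma~\ref{rigid}, some $(g,A)$ with coefficients in $k$ fixes $E$ and moves $z$. The $\chi_{ij}$ are independent over $k$. So this amounts to polynomial equations over $\C$ for the coefficients of $(g,A)$, together with one inequality $c\ne0$. Consider the $\C$-algebra generated by these coefficients and the inverses of $c$, $\det A$ and the $g_\alpha(0)$. It has countable dimension. As $\C$ is uncountable, the Nullstellensatz gives a homomorphism from it to $\C$. The image of $(g,A)$ is an element of $G$ that moves $z$. Hence $E=R^G$.

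Next we show that a closed subgroup containing the scalars is determined by its invariants. Place $V$ among the rows, and normalize $g_1(0)=1$ using the scalars. Let $f$ be the $V$-part of $w_{(10)}$, and put $d_\alpha(\lambda)=\sum\chi^{\alpha\alpha}_{pq}\lambda^{p+q}$. The element $(g,A)$ multiplies the CBA function of component $\alpha$ by $g_\alpha(\lambda)/g_\alpha(\mu)$, and it acts by
\[
d_\alpha\mapsto d_\alpha+\partial_\lambda\log g_\alpha,\qquad
\chi^{\alpha1}_{00}\mapsto g_\alpha(0)\chi^{\alpha1}_{00}\quad(\alpha\ne1),\qquad f\mapsto Af .
\]
Define
\[
m_1=\exp\int_0^\lambda d_1,\qquad m_\alpha=\chi^{\alpha1}_{00}\exp\int_0^\lambda d_\alpha\quad(\alpha\ne1),
\]
and let $m_V$ be the square matrix with columns $f,\partial_{11}f,\partial_{11}^2f,\dots$. By (\ref{flow}), $\partial^q_{11}f$ is the $V$-part of $w_{(1q)}$ plus a combination of the $V$-parts of the $w_{(1s)}$ with $s<q$. So $\det m_V\ne0$. Thus $m=(m_1,\dots,m_N,m_V)$ is an equivariant rational map from the Grassmannian to $\G(V)$ modulo scalars.

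Let $G$ be closed and $(g,A)\notin G$. Truncate the series at a sufficiently high order. In the resulting algebraic group, $(g,A)$ lies outside the closure of the image of $G$. Rational functions on the quotient by an algebraic subgroup separate cosets. So some rational function on the group is invariant under left translations by $G$ but not by $(g,A)$. The truncation of $m$ is equivariant and hence dominant. The pull-back of this function is therefore an element of $R^G$ moved by $(g,A)$.

Finally we show that $E$ determines $V_1$ and $V_2$. With $V$ among the rows, $\partial_{11}\chi_{00}$ is a nonconstant invariant of $\G(V)$ that lies in $R_{V,V}$. By Lemma~\ref{simple}, applied to $R_{V,V}$, any differential subfield containing it has $W_E=W$. With $V$ among the columns, the same expression is an invariant in $R_{0,0}$, and it forces $\wt W_E=\wt W$. So every $R^G$ is different from $\C$ and essential.

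Apply this to $E=(R_{V_1,V_2})^G$ in the chart used to define $R_{V_1,V_2}$. The spaces $W_E$ and $\wt W_E$ are then spanned by the $w_j$ and $\wt w_i$ with undeleted indices, that is,
\begin{equation}\label{supp}
W_E=W\cap(H\oplus V_2),\qquad \wt W_E=\wt W\cap(H\oplus V_1^\perp).
\end{equation}
This determines $V_1$ and $V_2$, and Theorem~\ref{main} is proved.

Formulae (\ref{lie}) and (\ref{supp}) also give a rule for finding the triple of $E=\gen{h_1,h_2,\dots}$. \emph{The space $V_2$ is the smallest complex subspace whose $R$-span contains the $V$-parts of all $S_{h_s}$. The space $V_1^\perp$ is obtained in the same way from the $\wt S_{h_s}$. The group $G$ is the stabilizer of the $h_s$.} In particular, if $E\subset R_{V_1,V_2}$, then the two subspaces attached to $E$ lie between $V_1$ and $V_2$.

\section{The DZM system}
Let $N\ge3$, and let $V$ be spanned by one column vector $e_c$. Put $\wt f_\alpha=\chi_{(\alpha0),c}$ and $\beta_{\alpha\gamma}=\chi^{\alpha\gamma}_{00}$ for $\alpha\ne\gamma$. For distinct indices, (\ref{flow}) gives
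\[
\partial_{\gamma1}\wt f_\alpha=\beta_{\alpha\gamma}\wt f_\gamma,\qquad
\partial_{\nu1}\beta_{\alpha\gamma}=\beta_{\alpha\nu}\beta_{\nu\gamma}.
\]
So the $\wt f_\alpha$ solve the scalar DZM system, and the $\beta_{\alpha\gamma}$ are its rotation coefficients.

We have $d\wt f_\alpha=w_c\otimes\wt w_{(\alpha0)}$, and the parts of the two factors in $V$ and $V^*$ are nonzero. So the field $\gen{\wt f_1,\dots,\wt f_N}$ is essential. The group acts by $\wt f_\alpha\mapsto g_\alpha(0)A^{-1}\wt f_\alpha$. Hence this field consists of all invariants of the gauge transformations with $g_\alpha(0)=1$, and only a torus of constant scalings acts on it.

There are two other pairs $(V_1,V_2)$. The pair $(0,0)$ deletes the column, and the rule gives the field of the $\beta_{\alpha\gamma}$. The pair $(V,V)$ replaces $W$ by its projection to $H$. After the first component is multiplied by $\lambda^{-1}$, the projection of $w_c/\wt f_1$ becomes the basis vector of the column $(10)$. So the ratios $\wt f_\alpha/\wt f_1$ are the rotation coefficients $\beta_{\alpha1}$ of this new (L\'evy transformed) solution. By the rule they generate the corresponding field.

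\begin{corollary}\label{dzm}
Every nonconstant factorization of the DZM hierarchy is the field of invariants of an algebraic group of constant scalings of the $\wt f_\alpha$, acting on one of the three fields
\[
\gen{\wt f_\alpha},\qquad\gen{\beta_{\alpha\gamma}},\qquad\gen{\wt f_\alpha/\wt f_1}.
\]
\end{corollary}

\section{Combescure transformations for the KP--mKP hierarchy}
Let $N=1$, and write $x,y,t$ for the first three times. Let $V$ have a row vector $e_r$ and a column vector $e_c$. Put
\[
u=-2\partial_x\chi_{00},\qquad f=\chi_{r0},\qquad\wt f=\chi_{0c},\qquad\Phi=\chi_{rc}.
\]
From (\ref{flow}) we get
\[
f_x=\chi_{r1}+\chi_{00}f,\qquad \wt f_x=-\chi_{1c}+\chi_{00}\wt f,
\]
\[
f_y=f_{xx}+uf,\qquad\Phi_x=f\wt f,\qquad\Phi_y=f_x\wt f-f\wt f_x .
\]
Here $u$ solves the KP hierarchy and $\Phi$ solves the Schwarzian KP hierarchy. The mKP and dual mKP solutions of \cite{BK} are
\[
v=\frac{\Phi_y-\Phi_{xx}}{\Phi_x}=-2\frac{\wt f_x}{\wt f},\qquad
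\wt v=\frac{\Phi_y+\Phi_{xx}}{\Phi_x}=2\frac{f_x}f .
\]

The vectors of $W$ with no pole in $\lambda$ are the multiples of $w_c$, whose $V$-part is $e_c+\Phi e_r$. So the gauge group fixes $\Phi$, and $GL(V)$ acts on $\Phi$ by M\"obius transformations. In $d\Phi=w_c\otimes\wt w_r$, the parts $e_c+\Phi e_r$ and $e^r-\Phi e^c$ do not lie on constant lines. Hence $\gen\Phi$ is essential. It is the field of all invariants of the gauge group and the scalars of $GL(V)$.

Now let $E\ne\C$ be a differential subfield of $\gen\Phi$. If its pair is $(0,V)$, then $G$ is the preimage of an algebraic subgroup of $PGL_2(\C)$. For any other pair $\dim V_2/V_1\le1$, so $G$ is the whole group $\G(V_2/V_1)$. Each such pair therefore gives exactly one field, and we only have to find a generator.

Put $l_\infty=\C e_r$. The pair $(l_\infty,l_\infty)$ deletes the row $r$ and the column $c$. It gives $\gen u$, since the gauge group changes $\chi_{00}$ by a constant. The pair $(0,l_\infty)$ deletes the column. The function $\wt v$ belongs to this field, and
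\[
\tfrac12d\wt v=w_0\otimes\wt w_0+f^{-2}(fw_1-\chi_{r1}w_0)\otimes\wt w_r .
\]
By the rule its pair is exactly $(0,l_\infty)$, so it is a generator. Dually, $(l_\infty,V)$ gives $\gen v$.

The space $W\cap H$ contains $w_1-\chi_{r1}w_0/f$. After multiplication by $\lambda$, this vector shows that $\chi_{00}$ is replaced by $-\chi_{r1}/f=\chi_{00}-f_x/f$. So the pair $(0,0)$ gives the KP solution $u+\wt v_x$. Dually, $(V,V)$ gives the KP solution $u-v_x$. Both are invariant under $GL(V)$.

The remaining lines are $l_\kappa=\C(e_c+\kappa e_r)$, $\kappa\in\C$. The transformation $\Phi\mapsto1/(\Phi-\kappa)$ takes $l_\kappa$ to $l_\infty$. It replaces $v$, $\wt v$, $u$ by
\[
v_\kappa=v+\frac{2\Phi_x}{\Phi-\kappa},\qquad
\wt v_\kappa=\wt v-\frac{2\Phi_x}{\Phi-\kappa},\qquad
u_\kappa=u+2\partial_x^2\log(\Phi-\kappa),
\]
where the last formula follows from the invariance of $u-v_x$. For $\kappa=\infty$ these symbols denote $v$, $\wt v$, $u$. We arrive at the complete list.

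\begin{theorem}\label{skp}
The differential subfields $E\ne\C$ of the Schwarzian KP field $\gen\Phi$ are the following, and they are all distinct:
\begin{enumerate}
\item the fields of invariants of the algebraic subgroups of $PGL_2(\C)$;
\item the mKP fields $\gen{v_\kappa}$ and the dual mKP fields $\gen{\wt v_\kappa}$, $\kappa\in\mathbb P^1$;
\item the KP fields $\gen{u_\kappa}$, $\kappa\in\mathbb P^1$, together with $\gen{u+\wt v_x}$ and $\gen{u-v_x}$.
\end{enumerate}
\end{theorem}

The case $\kappa=\infty$ shows that the invariants found in \cite{BK} are complete. Every rational invariant of the right, left or full Combescure group is a rational function of the derivatives of $v$, $\wt v$ or $u$, respectively. Beyond this, the theorem shows that there are no other factorizations, whether or not they come from a symmetry known in advance.

The inclusions between the fields can be read off from their pairs. A subfield of $\gen u$ must have the pair $(l_\infty,l_\infty)$. A subfield of $\gen v$ must have one of the pairs $(l_\infty,V)$, $(l_\infty,l_\infty)$, $(V,V)$. So the chain of Miura maps stops at KP.

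\begin{corollary}
The only proper nonconstant differential subfields of the mKP field $\gen v$ are $\gen u$ and $\gen{u-v_x}$. The KP field has none. If $h$ is any nonconstant rational function of $u$ and its derivatives, then $u$ is a rational function of $h$ and its derivatives with respect to the times of the hierarchy.
\end{corollary}

For example, for $h=u_x$ the equation $(4u_t-u_{xxx}-6uu_x)_x=3u_{yy}$ gives
\[
u=\frac{4h_{xt}-h_{xxxx}-3h_{yy}-18hh_x}{6h_{xx}} .
\]

\section{Davey--Stewartson and modified Davey--Stewartson hierarchies. The Ishimori equation}
Let $N=2$. The DS potentials are $\beta_{12}$ and $\beta_{21}$. The derivation of Corollary~\ref{dzm} does not use $N\ge3$, so it also gives all factorizations of the modified DS hierarchy for $\wt f_1,\wt f_2$.

On the DS field the torus acts by $(\beta_{12},\beta_{21})\mapsto(c\beta_{12},c^{-1}\beta_{21})$. Its closed subgroups are the finite cyclic groups and the torus itself. So the nonconstant factorizations of the DS hierarchy are exactly
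\[
\gen{\beta_{12}^n}\quad(n\ge1)\qquad\text{and}\qquad\gen{\beta_{12}\beta_{21}} .
\]

Now let $V$ consist of two columns $c_1,c_2$, and put $\Psi_{\alpha s}=\chi_{(\alpha0),c_s}$. The matrix $S=-\Psi^{-1}\sigma_3\Psi$ solves the complex Ishimori hierarchy (see \cite{BK}). The group acts by $\Psi\mapsto g(0)\Psi A^{-1}$, and hence by $S\mapsto ASA^{-1}$.

The field $\gen S$ generated by the entries of $S$ is stable under $GL(V)$. Its pair is therefore $(0,0)$, $(V,V)$ or $(0,V)$. The first two are excluded because $GL(V)$ fixes $R_{0,0}$ and $R_{V,V}$ pointwise. So $\gen S$ is the field of all invariants of the gauge group and the scalars of $GL(V)$.

Its factorizations are thus indexed by the same data as in Theorem~\ref{skp}. They are the invariants of algebraic subgroups of $PGL_2(\C)$, and one field for each pair $(V_1,V_2)\ne(0,V)$. In particular,
\[
\gen S\cap R_{0,0}=\gen{\beta_{12}\beta_{21}} .
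\]
This determines all rational Combescure invariants of the complex Ishimori hierarchy.

All these results concern the generic complex solution and rational substitutions that keep the times, with all flows of the hierarchy taken into account. They do not cover fields that are stable under only three of the flows, changes of the independent variables, or real reductions. In particular, we do not address the question in \cite{BK} about the real Ishimori equation.

\end{document}
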